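\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Bh}{\widehat{B}}

\begin{document}

\title{A Uniquely Homogeneous Polish Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an infinite connected Polish group $G$ such that every continuous map from $G$ to itself is a translation or a constant. In particular, for any two points of $G$ exactly one homeomorphism takes the first to the second. This answers the question, recorded by Arhangel'skii and van Mill, whether a nontrivial uniquely homogeneous Polish space exists. The group is a completed group of finite subsets of a continuum, and the continuum is assembled from mutually incomparable pieces. Their incomparability survives the completion because of a length estimate for mod $2$ chains in graphs.
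\end{abstract}
\maketitle

\section{Introduction}

A space $X$ is \emph{uniquely homogeneous} if for all $x,y\in X$ there is exactly one homeomorphism of $X$ taking $x$ to $y$. Such a space combines two opposite properties. All of its points look alike, but it becomes rigid as soon as one point is held fixed. The discrete spaces with one or two points are the trivial examples.

In 1955 Burgess \cite{Bu55} asked whether a nondegenerate metric continuum can be uniquely homogeneous. Ungar \cite{Un75} ruled out finite-dimensional continua. Barit and Renaud \cite{BR78} then ruled out all nontrivial locally compact separable metric spaces.

If no completeness is required, there are examples. By transfinite induction, van Mill \cite{vM83} obtained a connected separable metric group whose only homeomorphisms are its translations. Keesling and Wilson \cite{KW86} found subgroups of Euclidean spaces whose only homeomorphisms are the maps $x\mapsto a\pm x$.

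Between these results lie the Polish spaces, that is, the separable completely metrizable ones. Arhangel'skii and van Mill \cite{AvM12} record it as an open problem whether a nontrivial Polish space can be uniquely homogeneous, and we know of no later solution. In this paper we show that it can. (See Corollary \ref{maincor}.) Our example is a connected Polish group in which every nonzero element has order two. Apart from translations and constants it has no continuous self-maps at all.

The strategy resembles that of Garity and Repov\v{s} \cite{GR14}, who prescribe the embedding homogeneity group of a Cantor set in $S^3$. They assemble the set from copies of pairwise inequivalent rigid pieces, so that a homeomorphism can move a piece only to one of the copies put there on purpose. We assemble a continuum $K$ from incomparable pieces and let $K$ generate a group, so that the intended copies are the translates. The new difficulty is that the group must be completed. The completion contains infinite sums, and these might imitate one piece by means of others. We exclude this with an estimate comparing consecutive stages of a defining sequence (Lemma \ref{gap}), which has the role that geometric index has in \cite{GR14}. No theorem of \cite{GR14} is needed.

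Several older ideas also enter. Incomparable pieces were used to control homeomorphisms by de Groot \cite{dG59}, and to control all continuous maps by Cook \cite{Co67}. Working with a group of exponent two, so that inversion is the identity, follows \cite{vM83}. Our norms are of Graev's type \cite{Gr48}. Theorem \ref{countable} is a group-valued analogue of Waraszkiewicz's theorem \cite{Wa34} that no continuum maps onto all of his spirals.

Section \ref{prelim} fixes notation and collects the facts we quote. In Section \ref{pieces} we construct the pieces and prove that they are incomparable. In Section \ref{assembly} we assemble them into $K$ and determine all maps from $K$ to the group it generates. Section \ref{main} contains the main theorems, and Section \ref{questions} poses some questions.

\section{Preliminaries}\label{prelim}

\subsection{Background information}
We write $I=[0,1]$ and $\N=\{1,2,\ldots\}$. Maps between spaces are continuous. A \emph{continuum} is a nonempty compact connected metrizable space. An inverse limit of continua is a continuum. If a surjection between compact metric spaces has connected fibers, then the preimage of each continuum is a continuum. See \cite{Na92}.

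We need four facts from \cite[4.19, 21.6, 8.41, 19.1]{Ke95}.

\begin{thm}\label{dst}
Let $P$ and $Q$ be Polish spaces.
\begin{enumerate}
\item The maps from a compact metric space to $P$ form a separable space under uniform convergence.
\item Every analytic subset of $P$ has the Baire property.
\item {\rm(Kuratowski--Ulam)} A subset of $P\times Q$ with the Baire property is meager if all its sections over points of $P$ are meager.
\item {\rm(Mycielski)} If $P$ is nonempty and perfect and $R\subset P^2$ is comeager, then $P$ contains a Cantor set all of whose pairs of distinct points belong to $R$.
\end{enumerate}
\end{thm}

We also use the following consequence of the Lebesgue density theorem.
\begin{itemize}
\item[(D)] If a measurable subset of $I$ has the same relative measure in all intervals $[\alpha,\beta]\subset(0,1)$ with rational endpoints, then it is null or conull.
\end{itemize}

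\subsection{Groups of finite sets}
For a set $X$, let $B(X)$ be the group of finite subsets of even cardinality under symmetric difference. We write it additively, and $x+y$ stands for $\{x\}\mathbin{\triangle}\{y\}$. A function $\varphi\colon X\to X'$ induces a homomorphism $\varphi_*\colon B(X)\to B(X')$ with $\varphi_*(x+y)=\varphi(x)+\varphi(y)$. A metric $d$ on $X$ gives the norm
\[
\|g\|_d=\min\Big\{\sum_i d(x_i,y_i)\ :\ g=\sum_i(x_i+y_i)\Big\}.
\]
By the triangle inequality, the minimum is attained by a partition of $g$ into pairs. If $\varphi$ is $\lambda$-Lipschitz, so is $\varphi_*$.

\subsection{Graphs}
Let $\Gamma$ be a finite connected graph, with loops allowed. Parametrize each edge by $I$ and let $d$ be the path metric. A \emph{chain} is a measurable subset $c$ of $\Gamma$, taken modulo null sets. Chains are added by symmetric difference. With the length $|c|$ as norm, they form a complete separable group.

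A chain is \emph{finite} if it is a finite union of intervals. A finite chain has the usual mod $2$ boundary $\partial c\in B(\Gamma)$, and
\[
\|g\|_d=\min\{|c| : \partial c=g\}.
\]
Finite chains are dense, and only finitely many of them are cycles. So the completion $\Bh(\Gamma)$ of $B(\Gamma)$ is the group of all chains modulo the finite group of cycles.

A piecewise linear map $\varphi\colon\Gamma\to\Gamma'$ sends a chain $c$ to the chain $\varphi_*c$ of points that have an odd number of preimages in $c$. This operation commutes with $\partial$ and induces the continuous extension $\varphi_*\colon\Bh(\Gamma)\to\Bh(\Gamma')$. If $\varphi$ is $\lambda$-Lipschitz, then $|\varphi_*c|\leq\lambda|c|$.

\subsection{Slices}
Since $I$ has no cycles, $E=\Bh(I)$ is the group of measurable subsets of $I$ modulo null sets. For $w\colon X\to I$ and $g\in B(X)$, we call $w_*g\in E$ a \emph{slice} of $g$. It is the set of levels $a$ such that an odd number of points of $g$ satisfy $w>a$. Inclusion and exclusion therefore gives
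\begin{equation}\label{lattice}
\big(\max_{i\leq n}w_i\big)_*g=\sum_{\emptyset\neq J\subset\{1,\ldots,n\}}\big(\min_{i\in J}w_i\big)_*g .
\end{equation}

Call a map $v\colon\Gamma\to I$ \emph{rational} if on each edge it is piecewise linear, with rational breakpoints and with rational values at the breakpoints and vertices. There are countably many such maps.

\begin{lem}\label{separate}
If $g\in\Bh(\Gamma)$ and $v_*g=0$ for all rational $v\colon\Gamma\to I$, then $g=0$.
\end{lem}

\begin{proof}
Represent $g$ by a chain $c$. Take rational points $\alpha<\beta<\alpha'<\beta'$ inside one edge. Let $v$ be $0$ off $[\alpha,\beta']$, equal to $1$ on $[\beta,\alpha']$, and linear on $[\alpha,\beta]$ and $[\alpha',\beta']$. Since $v_*c=0$, the chain $c$ has the same relative measure in these last two intervals. Any two compact intervals inside the edge are both disjoint from a third, so (D) applies. Thus $c$ is a union of edges, and $g$ is a set of vertices. If $g$ contained a vertex, then a rational map equal to $1$ there and to $0$ at the other vertices would give a nonzero slice.
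\end{proof}

\section{A Family of Incomparable Continua}\label{pieces}

Let $T=\{0,1\}^{\N}$. For each $t\in T$ we construct a continuum $Y_t$, together with a height function onto $I$.

\begin{const}\label{Yconst}
For $k\geq0$ put $r_k=4^{k+4}$. Let $R_k$ be the graph with vertices $0,1,\ldots,2^k$, with one edge from $i$ to $i+1$ for each $i<2^k$, and with $r_{k+1}^3$ loops at each vertex. The edges that are not loops are called \emph{steps}.

Let $k\geq1$ and $r=r_k$. Take a field $\mathbb F$ with $r^2$ elements and a subset $S\subset\mathbb F$ with $r$ elements. Label the $r^3$ loops at each vertex of $R_{k-1}$ by $S\times\mathbb F$. A \emph{line} at that vertex is a set of loops of the form $\{(x,ax+a'):x\in S\}$ with $a,a'\in\mathbb F$. There are $r^4$ lines at each vertex. Each has $r$ loops, and two different lines share at most one loop.

Consider the pairs $(\epsilon,e)$, where $\epsilon\in\{0,1\}$ and $e$ is an edge of $R_k$. If $e$ starts at the vertex $i$, assign to $(\epsilon,e)$ a line at the vertex $\lfloor i/2\rfloor$ of $R_{k-1}$. Assign different lines to different pairs. This is possible because each vertex must supply at most $4(64r^3+1)\leq r^4$ lines.

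Define $p^\epsilon\colon R_k\to R_{k-1}$ as follows. The vertex $i$ goes to $\lfloor i/2\rfloor$. The edge $e$ runs at constant speed $r$ once around each loop of the line assigned to $(\epsilon,e)$, in some fixed order. There is one exception: if $e$ is the step from $2i+1$ to $2i+2$, then the last loop is replaced by the step from $i$ to $i+1$.

Take a copy $R_k^\sigma$ of $R_k$ for each $\sigma\in\{0,1\}^k$, and form $\Gamma_k$ by identifying the vertices $0$ of these copies. Let $p_k\colon\Gamma_k\to\Gamma_{k-1}$ send $R_k^{\sigma\epsilon}$ to $R_{k-1}^\sigma$ by $p^\epsilon$. Put
\[
Y=\varprojlim\,(\Gamma_k,p_k),\qquad Y_t=\varprojlim R_k^{t|k}\subset Y,
\]
and let $\pi_k\colon Y\to\Gamma_k$ be the projections. The vertices $0$ determine a point $b$ that lies in every $Y_t$.

Finally, let $s_k\colon\Gamma_k\to I$ equal $i/2^k$ on each vertex $i$ and its loops, and be linear on the steps.
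\end{const}

The property of the bonding maps that matters is this:
\begin{itemize}
\item[(P)] The map $p_k$ takes each edge at speed $r_k$ over $r_k$ distinct edges, and the images of two different edges have at most two edges in common.
\end{itemize}
The function $s_k$ is $2^{-k}$-Lipschitz, and $|s_k-s_{k-1}p_k|\leq2^{1-k}$. So $s_k\pi_k$ converges uniformly to a map $s\colon Y\to I$, with $|s-s_k\pi_k|\leq2^{1-k}$ and $s(b)=0$.

\begin{lem}\label{fibers}
For all $t\in T$ and $a\in I$, the set $Y_t\cap s^{-1}(a)$ is a nondegenerate continuum.
\end{lem}

\begin{proof}
Let $X_k=\{x\in R_k^{t|k}:|s_k(x)-a|\leq2^{1-k}\}$. This is a continuum containing a loop. By the estimates above, $p_k(X_k)\subset X_{k-1}$, and the set in question is $\varprojlim X_k$. Hence it is a continuum. Its projection to $X_0$ is the decreasing intersection of the images of the $X_k$. Each of these images contains a loop, so their intersection has diameter at least $1/2$.
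\end{proof}

\begin{const}\label{Hconst}
Let $d_k$ be the path metric of $\Gamma_k$, and let $\delta_k=\min(1,r_kd_k)$. These two metrics are bi-Lipschitz equivalent, so both give complete norms on $\Bh(\Gamma_k)$. The sequences $h=(h_k)_{k\geq0}$ with $h_k\in\Bh(\Gamma_k)$ and
\[
\|h\|=\sum_{k\geq0}2^{-k}\|h_k\|_{\delta_k}<\infty
\]
form a Polish group. Embed $B(Y)$ in it by putting $g_k=(\pi_k)_*g$, and let $H$ be the closure of $B(Y)$. For $t\in T$, let $H_t$ consist of those $h\in H$ such that $h_k$ lies in the closure of $B(R_k^{t|k})$ for every $k$.
\end{const}

Note that $\|y+y'\|$ is a compatible metric on $Y$ and that $B(Y_t)\subset H_t$. The sets $\{(t,y):y\in Y_t\}$ and $\{(t,h):h\in H_t\}$ are closed.

\begin{lem}\label{height}
The limit $s_*h=\lim_k(s_k)_*h_k$ exists for every $h\in H$. It defines a continuous homomorphism $H\to E$ that extends $s_*\colon B(Y)\to E$.
\end{lem}

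\begin{proof}
Let $k\geq1$ and $x,y\in\Gamma_k$. Compare the intervals $(s_k)_*(x+y)$ and $(s_{k-1}p_k)_*(x+y)$. Corresponding endpoints are within $2^{1-k}$, and each interval has length at most $2^{1-k}r_kd_k(x,y)$. So their symmetric difference has length at most $2^{2-k}\delta_k(x,y)$. Summing over pairs and passing to the closure, we get
\[
\big|(s_k)_*h_k+(s_{k-1})_*h_{k-1}\big|\leq4\cdot2^{-k}\|h_k\|_{\delta_k}\qquad(h\in H).
\]
Also $|(s_0)_*h_0|\leq\|h_0\|_{\delta_0}$. Hence the limit exists and $|s_*h|\leq4\|h\|$. On $B(Y)$ it equals the slice by $s$, because $s_k\pi_k\to s$.
\end{proof}

The next lemma produces a gap in the possible lengths of a chain. We will use connectedness to show that this gap cannot be crossed.

\begin{lem}\label{gap}
Let $c$ be a finite chain in $\Gamma_k$ with $|c|\leq1/2$ and $\|\partial c\|_{\delta_k}<2^k$. If $k\geq1$, assume also that $|(p_k)_*c|\leq1$. Then $|c|\leq1/4$.
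\end{lem}

\begin{proof}
Put $n=2^k$ and $r=r_k=256n^2$. Partition $\partial c$ into pairs realizing its $\delta_k$-norm. Fewer than $n$ pairs have $\delta_k$-distance $1$. The other pairs are joined by geodesics of total length at most $n/r$. Adding these geodesics to $c$ gives a finite chain $c'$ with fewer than $2n$ boundary points and with $|c+c'|\leq n/r$.

Since $|c'|<1$, the chain $c'$ contains no whole edge. So each maximal interval of $c'$ within an edge has an endpoint interior to that edge. This endpoint lies in $\partial c'$ and belongs to no other such interval. If $k=0$, then $\partial c'$ is empty, so $c'=0$ and $|c|\leq1/r$.

If $k\geq1$, we have written $c'$ as a sum of fewer than $2n$ nonoverlapping intervals $J_i$, each lying in one edge. By (P), $|p_k(J_i)|=r|J_i|$ and $|p_k(J_i)\cap p_k(J_l)|\leq2$ for $i\neq l$. A point lying in exactly one of the sets $p_k(J_i)$ belongs to $(p_k)_*c'$. Therefore
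\[
|(p_k)_*c'|\geq\sum_i|p_k(J_i)|-\sum_{i\neq l}|p_k(J_i)\cap p_k(J_l)|\geq r|c'|-8n^2 .
\]
On the other hand, $|(p_k)_*c'|\leq1+r|c+c'|\leq1+n$. It follows that
\[
r|c|\leq r|c'|+n\leq8n^2+2n+1\leq11n^2,
\]
and so $|c|\leq11/256$.
\end{proof}

\begin{lem}\label{small}
Let $C$ be a connected subset of $U=\{h\in H:\|h\|<1/2\}$. Then $\|h_m+h'_m\|_{d_m}\leq1/4$ for all $h,h'\in C$ and all $m\geq0$.
\end{lem}

\begin{proof}
Fix $m$ and let $\eta>0$. Since $C$ is connected and $B(Y)$ is dense, there are $g(0),\ldots,g(M)\in B(Y)\cap U$ such that consecutive terms are within $\eta$, and $g(0)$ and $g(M)$ are within $\eta$ of $h$ and $h'$ respectively. If $\eta$ is small enough, then $g(i-1)_m+g(i)_m$ bounds a finite chain $a_i$ in $\Gamma_m$ with $r_1\cdots r_m|a_i|\leq1/4$.

For $k\leq m$, let $c_{k,i}$ be the image of the chain $a_1+\cdots+a_i$ in $\Gamma_k$. Then $c_{k,0}=0$ and $|c_{k,i-1}+c_{k,i}|\leq1/4$. The boundary of $c_{k,i}$ is $g(0)_k+g(i)_k$. Its $\delta_k$-norm is less than $2^k$, because $\|g(0)+g(i)\|<1$.

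We prove that $|c_{k,i}|\leq1/4$ by induction on $k$ and, for fixed $k$, by induction on $i$. The bound for $c_{k,i-1}$ gives $|c_{k,i}|\leq1/2$. If $k\geq1$, then $(p_k)_*c_{k,i}=c_{k-1,i}$ has length at most $1/4$. So Lemma \ref{gap} applies and completes the induction.

In particular $\|g(0)_m+g(M)_m\|_{d_m}\leq1/4$. Now let $\eta\to0$.
\end{proof}

\begin{defn}
A compact metric space $A$ \emph{drives} $t\in T$ if there is a map $f\colon A\to H_t$ such that $s_*f$ is nonconstant on some subcontinuum of $A$.
\end{defn}

For example, $Y_t$ drives $t$ by the map $y\mapsto y+b$. The following theorem is the sense in which our pieces are incomparable.

\begin{thm}\label{countable}
A compact metric space drives only countably many $t\in T$.
\end{thm}

\begin{proof}
Suppose that $A$ drives uncountably many $t$, and choose a map $f_t$ for each. By Theorem \ref{dst}(1), there are $t\neq t'$ such that $\|f_t(a)+f_{t'}(a)\|<1/2$ for all $a\in A$. Choose points $a,a'$ in one subcontinuum of $A$ such that $h=f_t(a)+f_t(a')$ has $s_*h\neq0$. Put $h'=f_{t'}(a)+f_{t'}(a')$. Apply Lemma \ref{small} to the image of this subcontinuum under $f_t+f_{t'}$. It gives $\|h_k+h'_k\|_{d_k}\leq1/4$ for all $k$.

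Take $k$ so large that $t|k\neq t'|k$. Let $v\colon\Gamma_k\to I$ equal $s_k$ on $R_k^{t|k}$ and $0$ elsewhere. Then $v$ is $2^{-k}$-Lipschitz. Since $h\in H_t$ and $h'\in H_{t'}$, we have $v_*h_k=(s_k)_*h_k$ and $v_*h'_k=0$. Hence $|(s_k)_*h_k|\leq2^{-k}/4$. Letting $k\to\infty$ gives $s_*h=0$, a contradiction.
\end{proof}

\section{A Rigid Continuum in a Polish Group}\label{assembly}

We now attach pieces to a countable supply of real functions. Each function will be able to change its value only by running through its own pieces.

\begin{const}\label{Kconst}
Consider the functions $y\mapsto v(\pi_k(y_j))$ on $Y^{\N}$, where $j\geq1$, $k\geq0$, and $v\colon\Gamma_k\to I$ is rational. Let $\W$ be the smallest family that contains them and is closed under $\max$, $\min$, and composition with rational maps $I\to I$. This family is countable and contains the rational constants. Each of its members depends on finitely many coordinates.

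List $\W$ as $u_1,u_2,\ldots$ so that every member occurs infinitely often and $u_j$ depends only on $y_1,\ldots,y_{j-1}$. This can be arranged by inserting constants into the list. For $\tau=(t_j)\in T^{\N}$, put
\[
K(\tau)=\{y\in Y^{\N}\ :\ y_j\in Y_{t_j}\text{ and }s(y_j)=u_j(y)\text{ for all }j\}.
\]
The coordinate maps $K(\tau)\to Y$ induce a homomorphism $B(K(\tau))\to H^{\N}$. Let $G(\tau)$ be the closure of its image.
\end{const}

When $\tau$ is fixed we write $K$ and $G$. The group $G$ is Polish, being closed in $H^{\N}$. The $j$th coordinate of $g\in G$ is denoted by $g^j$, and it lies in $H_{t_j}$. For $x,x'\in K$ we also write $x+x'$ for the corresponding element of $G$. It depends continuously on $(x,x')$ and is nonzero when $x\neq x'$.

Given distinct points of $Y^{\N}$, some member of $\W$ is $0$ near the first and $1$ near the second. Taking finite minima and maxima, we obtain:
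\begin{itemize}
\item[(S)] Given disjoint compact subsets of $Y^{\N}$, some member of $\W$ is $0$ near the first and $1$ near the second.
\end{itemize}

\begin{lem}\label{avoid}
The space $K$ is a nondegenerate continuum. If $x,x',y\in K$ and $y\notin\{x,x'\}$, then some subcontinuum of $K$ contains $x$ and $x'$ but not $y$.
\end{lem}

\begin{proof}
Let $K_m\subset Y^m$ be defined by the conditions with $j\leq m$, so that $K=\varprojlim K_m$. By Lemma \ref{fibers}, $K_1$ is a nondegenerate continuum, and each projection $K_m\to K_{m-1}$ is onto with connected fibers. So $K$ is a nondegenerate continuum. Moreover, $K\to K_m$ is onto, and the preimage in $K$ of a subcontinuum of $K_m$ is a continuum.

Choose $m\geq2$ such that $u_m$ is constant and the image $(z_1,z_2)$ of $y$ in $K_m\subset K_{m-1}\times Y$ differs from the images of $x$ and $x'$. Then $K_m=K_{m-1}\times Z$ for a nondegenerate continuum $Z$. Pick $z_1'\neq z_1$ in $K_{m-1}$ and $z_2'\neq z_2$ in $Z$. The continuum $(\{z_1'\}\times Z)\cup(K_{m-1}\times\{z_2'\})$ misses $(z_1,z_2)$. Every point other than $(z_1,z_2)$ is joined to it by a copy of one of the factors that also misses $(z_1,z_2)$. Add such copies through the images of $x$ and $x'$, and take the preimage in $K$.
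\end{proof}

\begin{lem}\label{slices}
For each $w\in\W$, slicing by $w|_K$ induces a continuous homomorphism $w_*\colon G\to E$. These homomorphisms have the following properties.
\begin{enumerate}
\item $(u_j)_*g=s_*g^j$ for all $j$.
\item Identity \eqref{lattice} holds, and $(\varphi\circ w)_*=\varphi_*w_*$ for rational $\varphi\colon I\to I$.
\item If $w_*g=0$ for all $w\in\W$, then $g=0$.
\end{enumerate}
\end{lem}

\begin{proof}
On $B(K)$, formula (1) follows from the definition of $K$. Its right side is continuous on $G$ by Lemma \ref{height}, so it defines the required homomorphism. By density, this homomorphism depends only on $w|_K$. The identities in (2) extend from $B(K)$ by continuity. For the same reason, $w_*g=v_*(g^j)_k$ when $w(y)=v(\pi_k(y_j))$. Now (3) follows from Lemma \ref{separate}.
\end{proof}

It remains to choose $\tau$. Put
\[
A_j(\tau)=\{y\in K(\tau):y_j=b\}.
\]
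Since $b$ lies in every $Y_t$, this compact set does not depend on $t_j$. Call $\tau$ \emph{independent} if there is no $j$ for which $A_j(\tau)$ drives $t_j$.

\begin{lem}\label{generic}
The independent sequences form a comeager subset of $T^{\N}$.
\end{lem}

\begin{proof}
Fix $j$, and let $D$ be the set of $\tau$ such that $A_j(\tau)$ drives $t_j$. A function on a compact metric space is continuous exactly when its graph is compact. So $\tau\in D$ if and only if there are compact sets $C\subset F\subset Y^{\N}\times H$ such that:
\begin{enumerate}
\item the first projection is injective on $F$ and has image $A_j(\tau)$;
\item the second projection of $F$ is contained in $H_{t_j}$;
\item $C$ is connected, and $(y,h)\mapsto s_*h$ is nonconstant on $C$.
\end{enumerate}
These conditions are Borel in $(\tau,F,C)$ for the Vietoris topology. Indeed, injectivity is a $G_\delta$ condition, and $\tau\mapsto A_j(\tau)$ is upper semicontinuous and hence Borel. Condition (2), the inclusion $C\subset F$, and connectedness are closed conditions. Nonconstancy is an open condition.

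Thus $D$ is analytic. If all entries of $\tau$ except $t_j$ are fixed, then $A_j(\tau)$ is fixed. By Theorem \ref{countable}, only countably many values of $t_j$ then give a point of $D$. So $D$ is meager by Theorem \ref{dst}(2) and (3). Taking the union over $j$ proves the lemma.
\end{proof}

\begin{thm}\label{rigid}
Let $\tau$ be independent, and let $f\colon K\to G$ be a map. Then there is an $\epsilon\in\{0,1\}$ such that
\[
f(x)+f(x')=\epsilon\,(x+x')\qquad\text{for all }x,x'\in K.
\]
\end{thm}

\begin{proof}
Fix distinct $x,x'\in K$, and put $g=f(x)+f(x')$.

\textbf{Step 1:} \emph{If $w\in\W$ vanishes on a subcontinuum $C\subset K$ containing $x$ and $x'$, then $w_*g=0$.}

Take $j\geq2$ with $u_j=w$, and let $C'$ be the projection of $C$ to $K_{j-1}$. Since $u_j$ vanishes on $C'$ and $s(b)=0$, the continuum $C'\times\{b\}$ lies in $K_j$. Its preimage in $K$ is a subcontinuum of $A_j(\tau)$. This subcontinuum contains points $z(j)$ and $z'(j)$ that agree with $x$ and $x'$, respectively, in the first $j-1$ coordinates.

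The map $z\mapsto f(z)^j$ takes $A_j(\tau)$ into $H_{t_j}$, and $A_j(\tau)$ does not drive $t_j$. By Lemma \ref{slices}(1), it follows that $w_*f(z(j))=w_*f(z'(j))$. There are infinitely many $j$ with $u_j=w$, and along them $z(j)\to x$ and $z'(j)\to x'$. Since $w_*f$ is continuous, $w_*g=0$.

\textbf{Step 2:} \emph{If $w\in\W$ vanishes near $x$ and near $x'$, then $w_*g=0$.}

Let $L$ be the closure of $\{y\in K:w(y)>0\}$. For each $y\in L$, Lemma \ref{avoid} and (S) give a member of $\W$ that is $1$ near $y$ and $0$ on a subcontinuum of $K$ containing $x$ and $x'$. By compactness, finitely many of these functions $v_1,\ldots,v_n$ have maximum $1$ on $L$. Put $w_i=\min(w,v_i)$. Then $w=\max_iw_i$ on $K$. Every term on the right side of \eqref{lattice} is zero by Step 1.

\textbf{Step 3:} \emph{If $w,w'\in\W$ agree near $x$ and near $x'$, then $w_*g=w'_*g$.}

By (S), there is a $v\in\W$ that is $0$ near $x$ and $x'$ and is $1$ wherever $w\neq w'$. By \eqref{lattice} and Step 2,
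\[
\max(w,v)_*g=w_*g+v_*g+\min(w,v)_*g=w_*g .
\]
The same holds for $w'$, and $\max(w,v)=\max(w',v)$.

\textbf{Step 4:} \emph{Either $g=0$ or $g=x+x'$.}

Choose $w_0\in\W$ that is $0$ near $x$ and $1$ near $x'$. Let $\varphi$ be an increasing rational homeomorphism of $I$. Then $\varphi\circ w_0$ agrees with $w_0$ near $x$ and $x'$. By Step 3, $\varphi$ preserves the set $(w_0)_*g$ up to a null set. Any compact rational interval in $(0,1)$ is carried affinely onto any other by such a $\varphi$. By (D), $(w_0)_*g$ is either empty or all of $I$. Put $g'=g$ in the first case and $g'=g+x+x'$ in the second. Then $(w_0)_*g'=0$, and the conclusion of Step 3 holds for $g'$ as well.

By Lemma \ref{slices}(2), the slices of $g'$ by the four functions $0$, $1$, $w_0$ and $1-w_0$ are all zero. Now let $w\in\W$ be arbitrary. Take a rational interval $[\alpha,\beta]\subset I$ containing neither $w(x)$ nor $w(x')$. Let $\psi\colon I\to I$ be $0$ up to $\alpha$, equal to $1$ from $\beta$ on, and linear in between. Then $\psi\circ w$ agrees near $x$ and $x'$ with one of those four functions. Hence $\psi_*w_*g'=0$, which says that $w_*g'$ meets $[\alpha,\beta]$ in a null set. Countably many such intervals cover all but two points of $I$, so $w_*g'=0$. By Lemma \ref{slices}(3), $g'=0$.

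\textbf{Step 5:} \emph{The same alternative holds for all pairs.}

For distinct $x,x'$, write $f(x)+f(x')=\epsilon(x,x')(x+x')$. For three distinct points we get
\[
\epsilon(x,x')(x+x')+\epsilon(x',x'')(x'+x'')+\epsilon(x,x'')(x+x'')=0 .
\]
If the three coefficients were not all equal, the left side would be a sum of two distinct points, which is nonzero. So $\epsilon$ agrees on any two pairs with a common point, and therefore it is constant.
\end{proof}

\section{Main Results}\label{main}

Independent sequences exist by Lemma \ref{generic}. We now apply Theorem \ref{rigid} to all translates of $K$ at once.

\begin{thm}\label{mainthm}
If $\tau$ is independent, then $G=G(\tau)$ is an infinite connected Polish group, and every continuous map $F\colon G\to G$ is a translation or a constant.
\end{thm}

\begin{proof}
Fix $x_0\in K$. The set $\{x+x_0:x\in K\}$ is a nondegenerate continuum in $G$ containing $0$. The subgroup it generates is therefore connected. This subgroup is the image of $B(K)$, which is dense. So $G$ is infinite and connected.

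For each $g\in G$, apply Theorem \ref{rigid} to the map $x\mapsto F(g+x+x_0)$. We obtain $\epsilon(g)\in\{0,1\}$ with
\[
F(g+x+x_0)+F(g)=\epsilon(g)(x+x_0)\qquad\text{for all }x\in K.
\]
For a fixed $x\neq x_0$, this equation shows that $\epsilon(g)$ is continuous in $g$. As $G$ is connected, it has a constant value $\epsilon$. The continuous map $g\mapsto F(g)+\epsilon g$ is then unchanged by translation by any $x+x_0$. These elements generate a dense subgroup, so the map is constant. Thus $F(g)=F(0)+\epsilon g$ for all $g$.
\end{proof}

\begin{cor}\label{maincor}
There is an infinite connected Polish space that is uniquely homogeneous.
\end{cor}

\begin{proof}
By Theorem \ref{mainthm}, the homeomorphisms of $G$ are its translations. Exactly one translation takes a given point to another.
\end{proof}

\begin{thm}
There are continuum many groups as in Theorem \ref{mainthm} such that every continuous map from one of them to another is constant.
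\end{thm}

\begin{proof}
Consider the pairs $(\tau,\tau')$ such that $K(\tau)$ drives some entry of $\tau'$. They form an analytic set, by the argument of Lemma \ref{generic} with $K(\tau)$ in place of $A_j(\tau)$. For fixed $\tau$, the section is meager by Theorem \ref{countable}. So Theorem \ref{dst} and Lemma \ref{generic} give a Cantor set of independent sequences in which no two distinct members form such a pair.

Let $\tau\neq\tau'$ belong to this Cantor set. By Lemma \ref{slices}(1), every map $K(\tau)\to G(\tau')$ has constant slices. By Lemma \ref{slices}(3), it is constant. Hence a map $G(\tau)\to G(\tau')$ is unchanged by translation by any $x+x_0$ with $x,x_0\in K(\tau)$, and so it is constant too.
\end{proof}

\begin{remark}
The classification of self-maps in Theorem \ref{mainthm} holds, with the same proof, for every subgroup of $G$ that contains the image of $B(K)$. In particular, this image is a $\sigma$-compact uniquely homogeneous metric space.
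\end{remark}

\begin{remark}
The group $G$ contains no arc. Indeed, each coordinate of a path in $G$ stays locally in a translate of the set $U$ of Lemma \ref{small}. Since $s_k$ is $2^{-k}$-Lipschitz, that lemma shows that all slices are locally constant along the path. So the path is constant.
\end{remark}

\section{Questions}\label{questions}

Our construction does not decide the following.

\begin{que}
Is there an infinite uniquely homogeneous Polish space of finite dimension?
\end{que}

\begin{que}
Can a uniquely homogeneous Polish space contain an arc? In particular, can an infinite one be locally connected?
\end{que}

\begin{que}
Which countable groups occur as the group of homeomorphisms fixing a point of a connected homogeneous Polish space?
\end{que}

\begin{thebibliography}{AvM12}

\bibitem[AvM12]{AvM12}
A.~V. Arhangel'skii and J.~van Mill, \emph{On uniquely homogeneous spaces, I}, J. Math. Soc. Japan \textbf{64} (2012), 903--926.

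\bibitem[BR78]{BR78}
W.~Barit and P.~Renaud, \emph{There are no uniquely homogeneous spaces}, Proc. Amer. Math. Soc. \textbf{68} (1978), 385--386.

\bibitem[Bu55]{Bu55}
C.~E. Burgess, \emph{Homogeneous continua}, Summary of Lectures and Seminars, Summer Institute on Set Theoretic Topology, Madison, Wisconsin, 1955.

\bibitem[Co67]{Co67}
H.~Cook, \emph{Continua which admit only the identity mapping onto non-degenerate subcontinua}, Fund. Math. \textbf{60} (1967), 241--249.

\bibitem[dG59]{dG59}
J.~de Groot, \emph{Groups represented by homeomorphism groups I}, Math. Ann. \textbf{138} (1959), 80--102.

\bibitem[GR14]{GR14}
D.~J. Garity and D.~Repov\v{s}, \emph{Homogeneity groups of ends of open $3$-manifolds}, Pacific J. Math. \textbf{269} (2014), 99--112; arXiv:1307.8109.

\bibitem[Gr48]{Gr48}
M.~I. Graev, \emph{Free topological groups}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{12} (1948), 279--324.

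\bibitem[Ke95]{Ke95}
A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, New York, 1995.

\bibitem[KW86]{KW86}
J.~E. Keesling and D.~C. Wilson, \emph{An almost uniquely homogeneous subgroup of $\mathbb R^n$}, Topology Appl. \textbf{22} (1986), 183--190.

\bibitem[Na92]{Na92}
S.~B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, New York, 1992.

\bibitem[Un75]{Un75}
G.~S. Ungar, \emph{On all kinds of homogeneous spaces}, Trans. Amer. Math. Soc. \textbf{212} (1975), 393--400.

\bibitem[vM83]{vM83}
J.~van Mill, \emph{A topological group having no homeomorphisms other than translations}, Trans. Amer. Math. Soc. \textbf{280} (1983), 491--498.

\bibitem[Wa34]{Wa34}
Z.~Waraszkiewicz, \emph{Sur un probl\`eme de M.~H. Hahn}, Fund. Math. \textbf{22} (1934), 180--205.

\end{thebibliography}

\end{document}
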